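# Dynamical Oscillations of Any Number of Flavours from a Massive Lorentz-Violating Regulator Gauge Field

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that one Lorentz invariance violating (LIV) Abelian gauge field can generate arbitrary masses, mixing angles and CP phases for any number of massless Dirac fermions. The result holds for the complete rainbow Schwinger-Dyson equation, with momentum-dependent masses and wave function renormalizations. The solution is a global minimum of the effective potential, and it tends to the propagator of free relativistic oscillating fermions when the LIV scale goes to infinity. The gauge field is given a Stueckelberg mass, through which it decouples. We prove that the earlier way of decoupling it, by vanishing couplings, generates no mass once momentum dependence is kept. We also find all the solutions of the constant-mass equations used in earlier work, for any number of flavours, and discuss the consequence for Majorana neutrinos.

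## 1 Introduction and Motivation

Neutrino experiments require three flavours, two distinct mass splittings and three mixing angles, and they allow for CP violation. A dynamical alternative to the seesaw mechanism must accommodate all of these.

One such alternative was proposed by Alexandre, Leite and Mavromatos [1], following [2]. Two massless fermions are coupled to an Abelian gauge field whose kinetic term contains higher space derivatives, suppressed by a mass scale $M$. The Schwinger-Dyson equation, evaluated at zero momentum with constant masses and no wave function renormalization, gives
$$m_{dyn}\simeq M\exp(-a/e^2),\tag{1}$$
where $e$ is the coupling and $a>0$. The gauge field is then removed by taking $M\to\infty$ and $e\to0$ at fixed $m_{dyn}$. The only oscillating solution of the gap equations found in [1] has one massless eigenstate and maximal mixing. The extension to three flavours with arbitrary masses, mixing and CP violation was left open, and the argument that the vacuum prefers non-zero masses rested on a conjectured condensate.

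The same authors later obtained arbitrary masses and mixing for two flavours in a four-fermion model [3]. There, a LIV operator breaks chiral symmetry explicitly, so that masses already appear at one loop. Symmetry aspects of dynamical mixing are analysed in [4], and three-flavour gap equations for strongly coupled flavour gauge fields are studied, with further approximations, in [5].

In this article we keep the chirally symmetric fermions and the single gauge field of [1]. We keep bare vertices and a bare gauge propagator (the rainbow approximation), and we drop the other approximations. The gauge field has mass $M$, and we work in the Feynman gauge.

**Main result.** *Choose any number $N$ of flavours, any masses $m_i\ge0$ and any unitary matrix $U$. For all large $M$, there is a coupling matrix $\tau(M)$ and a solution $S$ of the rainbow equation such that:*

1. *as $M\to\infty$, after a flavour-independent rescaling of fields and coordinates,*
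$$S^{-1}(p)\to i\gamma\cdot p+U\,{\rm diag}(m_1,\dots,m_N)\,U^\dagger;\tag{2}$$
2. *$\tau(M)$ tends to a multiple of the identity, so that flavour violation disappears from the couplings while the oscillations remain;*
3. *$S$ is a global minimum of the effective potential of subsection 3.4, and all the minima have the same masses and mixing.*

Two further results concern the Lagrangian of [1] itself. We solve its constant-mass equations completely, for any $N$, and find that they force neither maximal mixing nor a massless state. We also prove that no massive solution survives at weak coupling when momentum dependence is restored, under a natural bound on the propagator. This is why we decouple the gauge field through its mass.

Several ingredients are classical. The critical coupling of the covariant rainbow equation goes back to Maskawa and Nakajima [6]; see [7] for a review and [8] for an operator treatment. Light fermions arise from near-critical couplings in the Nambu-Jona-Lasinio model [9], whose relation to massive gauge fields is studied in [10]. Recently, Roberts [11] proved the existence of massive solutions of the covariant one-flavour equation, and their continuous onset for a given wave function. His result for the coupled system requires auxiliary inequalities, which are checked for particular kernels. To reach (2) without Lorentz symmetry, we need existence, uniqueness and continuity for the coupled system, since these are what give all flavours the same limiting speed. We prove them for every value of the coupling. A related uniqueness and minimality theorem, for the Eliashberg equations of superconductivity, is given in [12].

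Section 2 defines the model and derives a constraint on the couplings. Section 3 solves the gap equations, takes the Lorentz symmetric limit and identifies the vacuum. Section 4 deals with Majorana fields, and section 5 concludes. Two Appendices contain the technical proofs.

## 2 Dynamical Fermion Self-Energy

### 2.1 The Field Theory Model

Let $\Psi$ be a multiplet of $N$ massless Dirac fermions, written in the flavour basis defined by the weak interactions. We consider
$$\mathcal L=-\frac14F_{\mu\nu}KF^{\mu\nu}+\frac{M_A^2}{2}(A_\mu-\partial_\mu\sigma)K(A^\mu-\partial^\mu\sigma)+\bar\Psi\gamma^\mu(i\partial_\mu-\tau A_\mu)\Psi,\qquad K=\Big(1-\frac{\Delta}{M^2}\Big)^n,\tag{3}$$
where $\Delta$ is the Laplacian and $\tau$ is a Hermitian $N\times N$ matrix. There are no higher time derivatives, and (3) is invariant under $A\to A+\partial\alpha$, $\sigma\to\sigma+\alpha$, $\Psi\to e^{-i\tau\alpha}\Psi$.

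From now on momenta $p=(p_0,\vec p)$ are Euclidean and the $\gamma_\mu$ are Hermitian. The gauge propagator is
$$D_{\mu\nu}(q)=\Big(\delta_{\mu\nu}+\zeta\frac{q_\mu q_\nu}{q^2}\Big)D(q),\qquad D(q)=\frac{1}{(q^2+M_A^2)(1+\vec q^{\,2}/M^2)^n},\tag{4}$$
in the two cases that we shall use.

- The *massless regulator* has $M_A=0$ and $n=1$, with gauge parameter $\zeta\ge-1$. This is the model of [1].
- The *massive regulator* has $M_A=M$ and $n=2$, with $\zeta=0$. The gauge fixing term is $-\frac12(\partial\cdot A+M^2\sigma)K(\partial\cdot A+M^2\sigma)$, which decouples the Stueckelberg field $\sigma$. The choice $n=2$ makes $D$ integrable.

### 2.2 Schwinger-Dyson Gap Equations

We write $\int_k=\int d^4k/(2\pi)^4$, $(D*w)(p)=\int_kD(p-k)w(k)$ and $\langle u,w\rangle=\int_p\bar u\,w$. The dressed propagator is $S=(i\gamma\cdot p+\Sigma)^{-1}$, and the rainbow equation reads
$$\Sigma(p)=\int_kD_{\mu\nu}(p-k)\;\tau\gamma_\mu\,S(k)\,\tau\gamma_\nu .\tag{5}$$
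The LIV factor makes the integral absolutely convergent for any propagator such that
$$\|S(p)\|\le\kappa/|p|,\tag{6}$$
where $\kappa$ is a constant and the norm is the operator norm on spinor and flavour indices. A free propagator with any mass matrix satisfies (6) with $\kappa=1$. A finite rescaling of its kinetic terms only changes $\kappa$.

### 2.3 Constraint on the Couplings

We show that, for either regulator, a solution of (5) and (6) can break chiral symmetry only if
$$(4+\zeta)\,\kappa^2\|\tau\|^2\ge4\pi^2.\tag{7}$$
No assumption is made on its Dirac or flavour structure.

If $S$ is a solution, so is $S'=-\gamma_5S\gamma_5$, with $\Sigma'=-\gamma_5\Sigma\gamma_5$. The function $\beta(p)=\|\Sigma(p)-\Sigma'(p)\|$ measures the chirality-violating part of the self-energy. Choosing one axis along $q$, we see that $\|D_{\mu\nu}\gamma_\mu Y\gamma_\nu\|\le(4+\zeta)D\|Y\|$ for any matrix $Y$. Since $S-S'=S(\Sigma'-\Sigma)S'$, we obtain
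$$\beta\le(4+\zeta)\kappa^2\|\tau\|^2\;D*(\beta/k^2).\tag{8}$$
Appendix A shows that $h=\beta/|p|$ is square integrable. Using $D\le1/q^2$,
$$h(p)\le(4+\zeta)\kappa^2\|\tau\|^2\int_k\frac{h(k)}{|p|\,(p-k)^2\,|k|}.$$
The integral operator on the right is $(4\pi^2)^{-1}|p|^{-1}(-\nabla_p^2)^{-1}|p|^{-1}$. Its norm on $L^2$ is at most $1/4\pi^2$, by Hardy's inequality $\int|\nabla f|^2\ge\int|f|^2/p^2$ in four dimensions. Hence $h=0$ unless (7) holds.

In the Landau gauge, with $\kappa=1$, (7) gives the familiar value $e^2/4\pi=\pi/3$ of the covariant theory [7]. The LIV factor therefore does not lower the threshold. In particular, no family of solutions with bounded $\kappa$ keeps a mass as $\tau\to0$, however $M$ is varied.

## 3 Solutions of the Gap Equations - Masses and Mixing for $N$ Flavours

### 3.1 The case of constant masses

We first settle the problem in the approximation of [1]. We take the massless regulator, set $\Sigma={\bf M}P_R+{\bf M}^\dagger P_L$ with $\bf M$ a constant complex matrix, and impose the scalar part of (5) at $p=0$. For later use, we allow different Hermitian couplings for the two chiralities; in (3), $\tau_L=\tau_R=\tau$. The gap equation is
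$${\bf M}=(4+\zeta)\,\tau_LY\tau_R,\qquad Y={\bf M}\,L({\bf M}^\dagger{\bf M}),\tag{9}$$
where $Y$ vanishes on the kernel of $\bf M$ and
$$L(x)=\int_k\frac{D(k)}{k^2+x}=\frac1{16\pi^2}\ln\frac{M^2}{x}+O(1)\qquad(x\ll M^2).$$

Multiplying (9) by $Y^\dagger$ gives
$${\bf M}^\dagger{\bf M}\,L({\bf M}^\dagger{\bf M})=(4+\zeta)\,(Y^\dagger\tau_LY)\,\tau_R .$$
The left-hand side is Hermitian, so the two Hermitian factors on the right commute. Thus $\tau_R$ commutes with the left-hand side. As $xL(x)$ is strictly increasing, $\tau_R$ commutes with ${\bf M}^\dagger{\bf M}$.

Let $v_a$ be common orthonormal eigenvectors, with eigenvalues $e'_a$ and $m_a^2>0$, and let $u_a={\bf M}v_a/m_a$. Applying (9) to $v_a$ shows that $u_a$ is an eigenvector of $\tau_L$. Therefore
$${\bf M}=\sum_am_a\,u_av_a^\dagger,\qquad\tau_Lu_a=e_au_a,\qquad\tau_Rv_a=e'_av_a,\qquad(4+\zeta)\,e_ae'_a\,L(m_a^2)=1.\tag{10}$$
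Conversely, any two orthonormal families satisfying (10) solve (9). This is the complete list of solutions.

For $\tau=e\mathbf 1$, the matrix $m\,uu^\dagger$ is a solution for every unit vector $u$. The oscillating solution of [1] is the special case $u=(1,\pm1)/\sqrt2$, so its mixing angle is not fixed by the gap equations.

More generally, take $\tau=U{\rm diag}(e_i)U^\dagger$ with $e_i^{-2}=(4+\zeta)L(m_i^2)$, and $e_i=0$ if $m_i=0$. Then ${\bf M}=U{\rm diag}(m_i)U^\dagger$ solves (9), and all the couplings vanish as $M\to\infty$. Within this approximation, any masses and mixing can thus be generated.

By subsection 2.3, however, these weak-coupling solutions do not approximate solutions of (5). The logarithm in $L$ comes from assuming that the mass stays constant for all momenta between $m$ and $M$.

### 3.2 The case of a momentum-dependent self-energy

We now solve (5) for the massive regulator, in units $M=1$. Let $\tau=U{\rm diag}(e_i)U^\dagger$ with $e_i>0$, and look for $S=U{\rm diag}(S_i)U^\dagger$. Subsection 3.4 shows that the vacuum is of this form. With $S_i^{-1}=i\gamma\cdot V(p)+B(p)$, $g=e_i^2$ and the five-component vector $X=(V,B)$, eq.(5) becomes
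$$V=p+2g\,D*\frac{V}{|X|^2},\qquad B=4g\,D*\frac{B}{|X|^2}.\tag{11}$$
The functions $V_0/p_0$ and $|\vec V|/|\vec p|$ are independent wave function renormalizations.

Let $\mathcal C$ be the set of continuous $X$, covariant under space rotations, with the following properties:

- $X-(p,0)$ vanishes at infinity;
- $V_\mu$ is odd in $p_\mu$, even in the other components, and $V_\mu\ge p_\mu$ for $p_\mu\ge0$;
- $B$ is non-negative and even in each component.

In $\mathcal C$ we have $|X|\ge|p|$, so that (6) holds with $\kappa=1$.

The kernel satisfies $|\nabla D|\le C_1D$ for some constant $C_1$. We call a solution $X\in\mathcal C$ *stable* if there is a function $\varphi>0$, with $\ln\varphi$ Lipschitz of constant $C_1$, such that
$$4g\,D*\frac{\varphi}{|X|^2}\le\varphi.\tag{12}$$
A solution with $B\not\equiv0$ has $B>0$ everywhere, and is stable with $\varphi=B$. Appendix B proves three statements.

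**(a)** For every $g>0$ there is exactly one stable solution $X_g$. The function $X_g-(p,0)$ and all its derivatives are bounded, and they depend continuously on $g$, uniformly in $p$.

**(b)** Let $\varrho=|X_g||X_{g'}|$. The operator
$$Tf=4\sqrt{gg'}\;\varrho^{-1/2}\,D*(\varrho^{-1/2}f)\tag{13}$$
has norm at most 1 on $L^2$. If $g\ne g'$, then $\langle f,Tf\rangle<\langle f,f\rangle$ for all $f\neq0$.

**(c)** There is a finite $g_1$ such that $b(g)\equiv B_g(0)$ is positive for all $g\ge g_1$.

By (7), $b(g)=0$ for $g<\pi^2$. The critical coupling
$$g_c=\inf\{g:\ b(g)>0\}$$
therefore lies in $[\pi^2,g_1]$, and $b(g_c)=0$ by continuity. For $0\le\mu\le b(g_1)$, the intermediate value theorem allows us to define
$$g(\mu)=\min\{g\ge g_c:\ b(g)=\mu\}.\tag{14}$$
There are values $g'$ arbitrarily close to $g_c$ with $b(g')>0$, and $g(\mu)\le g'$ as soon as $\mu\le b(g')$. Hence $g(\mu)\to g_c$ as $\mu\to0$. Every sufficiently small mass is thus generated, at a coupling close to $g_c$.

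### 3.3 Lorentz symmetric limit

Define
$$Z_t(g)=\frac{\partial V_0}{\partial p_0}\Big|_{p=0},\qquad Z_s(g)=\frac{\partial V_1}{\partial p_1}\Big|_{p=0}.$$
Both are at least 1, and they are continuous in $g$ by (a). We write $Z_t,Z_s$ for their values at $g_c$. The symmetries of $\mathcal C$ and Taylor's formula give, uniformly for $g\le g_1$ and $|p|\le1/2$,
$$V_0=Z_t(g)\,p_0+O(|p|^3),\qquad\vec V=Z_s(g)\,\vec p+O(|p|^3),\qquad B=b(g)\big[1+O(|p|^2)\big].\tag{15}$$
The last estimate uses $|\partial^\alpha B|\le C_\alpha B$, which follows from (11) and the same bound (25) on $D$.

These expansions also hold at real energies. Indeed, $|1+(q_0+iy)^2+\vec q^{\,2}|\ge\frac34(1+q^2)$ for $|y|\le1/2$. The right-hand sides of (11) are therefore analytic for $|{\rm Im}\,p_0|\le1/2$, where they obey the same derivative bounds with larger constants.

We now restore $M$. Given $U$ and the masses $m_i$, we choose
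$$\tau(M)=U\,{\rm diag}(\sqrt{g_i})\,U^\dagger,\qquad g_i=g(Z_tm_i/M),\tag{16}$$
with the function (14). Then (15) gives
$$S_i^{-1}(p)=iZ_t(g_i)\gamma_0p_0+iZ_s(g_i)\vec\gamma\cdot\vec p+Z_tm_i+O\Big(\frac{|p|^2(|p|+m_i)}{M^2}\Big).$$
All the $g_i$ tend to $g_c$ as $M\to\infty$. Hence $\tau(M)\to\sqrt{g_c}\,\mathbf 1$ and, uniformly for bounded momenta and bounded complex energies,
$$Z_t^{-1}S^{-1}(p)\to\big(i\gamma_0p_0+iv\,\vec\gamma\cdot\vec p\big)\mathbf 1+U{\rm diag}(m_i)U^\dagger,\qquad v=Z_s/Z_t.\tag{17}$$

LIV loops generally leave finite, species-dependent corrections to the limiting speeds [13]. Here $v$ is the same for all flavours, because they all approach the unique critical solution $X_{g_c}$. A single rescaling of the space coordinates sets $v=1$, which proves (2). The gauge field decouples, since its exchange amplitude at fixed momentum is $O(1/M^2)$.

The limiting propagator gives the standard oscillation probabilities
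$$\mathcal P_{\alpha\to\beta}(t)=\Big|\sum_iU_{\beta i}U^*_{\alpha i}\,e^{-it\sqrt{\vec p^{\,2}+m_i^2}}\Big|^2 .$$
For $N=3$, this covers both mass orderings and all values of the three angles and of the CP phase.

### 3.4 Energetics

We compare the solution just found, denoted $\Sigma_*$, with self-energies
$$\Sigma=i\gamma_\mu W_\mu(p)+B(p)+i\gamma_5\Pi(p),$$
where $W_\mu,B,\Pi$ are arbitrary Hermitian flavour matrices. This includes all complex mass functions ${\bf M}(p)=B+i\Pi$, as well as flavour-changing kinetic terms. We work in the eigenbasis of $\tau$, and use the auxiliary-field effective potential of the rainbow approximation [7, 14]:
$$\Gamma[\Sigma]=-\int_p\ln|\det(i\gamma\cdot p+\Sigma)|+Q[\Sigma],$$
$$Q[\Sigma]=\sum_{ij}\frac1{2e_ie_j}\Big(2\sum_\mu\|W^{ij}_\mu\|_D^2+\|B^{ij}\|_D^2+\|\Pi^{ij}\|_D^2\Big).\tag{18}$$
Here $\|\delta\|_D^2=\langle w,D*w\rangle$ for $\delta=D*w$. This form is non-negative, because $D$ is a positive superposition of Gaussians.

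As for any vacuum energy, only differences of $\Gamma$ are finite. We set $\Sigma=\Sigma_*+\delta$, where $\delta=D*w$ and $w$ is integrable, but not necessarily small. Let $r_i=|X_{g_i}|$. By (11), the term of $Q$ linear in $\delta$ is
$$4\sum_i\int_p\frac{V_i\cdot\delta W^{ii}+B_i\,\delta B^{ii}}{r_i^2}=\int_p{\rm Re\,tr}(S_*\delta).$$
The difference of potentials is therefore
$$\Delta\Gamma=\int_p\Big[{\rm Re\,tr}(S_*\delta)-\ln|\det(1+S_*\delta)|\Big]+Q[\delta].\tag{19}$$

We first bound the integrand. Write $S_*=r^{-1}O$, where $r={\rm diag}(r_i)$ and $O$ is unitary and flavour diagonal. Then $S_*\delta$ is similar to $H=r^{-1/2}O\,\delta\,r^{-1/2}$. The inequality $\ln\det A\le{\rm tr}(A-1)$, applied to $A=(1+H)^\dagger(1+H)$, gives
$${\rm Re\,tr}H-\ln|\det(1+H)|\ge-\frac12{\rm tr}H^\dagger H=-2\sum_{ij}\frac{|\delta W^{ij}|^2+|\delta B^{ij}|^2+|\delta\Pi^{ij}|^2}{r_ir_j},\tag{20}$$
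with equality only if $1+H$ is unitary.

Next, let $d=D*w$ be any one component of $\delta^{ij}$, and put $\varrho=r_ir_j$ and $f=\varrho^{-1/2}d$. Since $d$ is bounded and integrable, and $\varrho\ge p^2$, we have $f\in L^2$ and $d/\varrho\in L^1$. The Cauchy-Schwarz inequality for the form $\langle\cdot,D*\cdot\rangle$ gives
$$\langle f,f\rangle^2=\langle d/\varrho,D*w\rangle^2\le\frac{\langle f,Tf\rangle}{4e_ie_j}\,\|d\|_D^2 .$$
By (b), it follows that
$$2\int_p\frac{|d|^2}{r_ir_j}\le\frac{\|d\|_D^2}{2e_ie_j},\tag{21}$$
and the inequality is strict if $e_i\ne e_j$ and $d\ne0$. Combining (18)–(21),
$$\Delta\Gamma\ge\sum_{ij}\sum_\mu\frac{\|\delta W_\mu^{ij}\|_D^2}{2e_ie_j}\ge0.\tag{22}$$
Thus $\Sigma_*$ is a global minimum.

Suppose that $\Delta\Gamma=0$. Then $\delta W=0$, the blocks of $\delta$ with $e_i\neq e_j$ vanish, and $1+H$ is unitary. On the eigenspace of $\tau$ with eigenvalue $e_i$, the last condition reads
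$${\bf M}(p){\bf M}(p)^\dagger={\bf M}(p)^\dagger{\bf M}(p)=B_i(p)^2\,\mathbf 1.\tag{23}$$
Every minimum therefore has the same masses and mixing as $\Sigma_*$. This completes the proof of the main result.

By Appendix A, any other solution of (11) in $\mathcal C$ differs from $X_g$ by an allowed $\delta$. Whenever $b(g)>0$, massless solutions in $\mathcal C$ thus have strictly higher potential.

For $\tau=e\mathbf 1$, eq.(23) shows that all masses are equal in the vacuum. A configuration with one massive and one massless flavour, analogous to the oscillating solution of [1], is then not a minimum. This is the rainbow counterpart of the Vafa-Witten theorem [15]. Oscillations in the vacuum require flavour violation in $\tau$, although by (16) an arbitrarily small amount suffices for large $M$.

## 4 The Case of Chiral Majorana Neutrinos

It was suggested in [1] that the Dirac gap equations also apply to Majorana masses. A sign prevents this. If the left-handed fields $\nu_L$ couple through $\tau$, their conjugates couple through $-\tau^T$. A constant Majorana mass matrix ${\bf M}={\bf M}^T$ therefore obeys (9) with
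$$\tau_L=\tau,\qquad\tau_R=-\tau^T.\tag{24}$$
For diagonal $\tau$ and $\bf M$, a non-zero mass would require $-(4+\zeta)e_i^2L(m_i^2)=1$, which is impossible.

The general case follows from (10). Take a basis where $\tau$ is diagonal, and let $E$ be the eigenspace of ${\bf M}^\dagger{\bf M}$ for an eigenvalue $m^2>0$. Since $\bf M$ is symmetric, $v\mapsto({\bf M}v)^*/m$ is an antilinear bijection of $E$. It sends $v_a$, of charge $-e'_a$, to $u_a^*$, of charge $e_a$. These charges have opposite signs, because $e_ae'_a>0$. Hence $E$ has even dimension.

In the constant-mass approximation, a single regulator can thus only pair Weyl fields into Dirac fields. For three active neutrinos alone, the spectrum is $(m,m,0)$, with one splitting only. The construction of section 3 should accordingly be read as a mechanism for Dirac neutrinos.

## 5 Conclusions and Outlook

A single massive LIV gauge field generates any Dirac masses and mixing, for any number of flavours, in the vacuum of the complete rainbow equation. When the LIV scale is removed, the propagator becomes that of free relativistic fermions. The weak-coupling limit based on (1) cannot achieve this, because of the constraint (7).

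The result has the following limits.

- Vertex corrections and vacuum polarization are neglected, as in [1], and the construction is made in the Feynman gauge. Since $g_c\ge\pi^2$, no small parameter controls this truncation.
- The masses and the matrix $U$ are accommodated rather than predicted, as in [3]. They are encoded in the tuning (16).
- We prove the convergence of the fermion propagator, without a rate. We do not study the composite scalar and Goldstone modes, whose couplings are expected to vanish logarithmically, as in [9].
- If other fields are present, matching their speed to $v$ requires one further, flavour-independent, adjustment.

Natural next steps are to find the rate at which the speeds of different flavours merge, which would turn oscillation data into a bound on $M$, and to study Majorana masses with several regulators.

## Appendix A: decay estimates

We set $M=1$. For both regulators, integration over $q_0$ shows that $D\in L^r$ for $1<r<2$. For the massive regulator, $D\in L^1\cap L^\infty$. Suppose that, for some constant $C$,
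$$0\le\beta\le C\,D*|k|^{-1},\qquad\beta\le C\,D*(\beta/k^2).$$
These bounds hold for the difference of any two self-energies solving (5) and (6) with the same couplings, by the argument leading to (8). We use Hölder's inequality and Young's inequality, $L^r*L^s\subset L^t$ for $1/r+1/s=1+1/t$.

1. The function $|k|^{-1}$ is in $L^3$ for $|k|<1$ and in $L^5$ for $|k|>1$. Taking $r=6/5$ and $3/2$ for the first part, and $r=30/29$ and $5/4$ for the second, we find $\beta\in L^6\cap L^\infty$.
2. The function $k^{-2}$ is in $L^s$ near the origin for $s<2$, and away from it for $s>2$. Hence $\beta/k^2\in L^{8/5}$, and $r=8/7$ gives $\beta\in L^2$. As $\beta$ is also bounded, $\beta/|p|\in L^2$.
3. For the massive regulator, we continue with $r=1$. From $\beta\in L^2\cap L^\infty$ we get $\beta/k^2\in L^{6/5}$, then $\beta\in L^{6/5}$, and finally $\beta/k^2\in L^1$. The difference of the two propagators is therefore integrable, as used in subsection 3.4.

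## Appendix B: solution of the momentum-dependent gap equations

Here $D(q)=(1+q^2)^{-1}(1+\vec q^{\,2})^{-2}$. This function is positive and integrable. It is even in each $q_\mu$ and decreasing in each $|q_\mu|$. Direct differentiation gives
$$|\partial^\alpha D|\le C_\alpha D,\qquad\text{and hence}\qquad D(q+q')\le e^{C_1|q'|}D(q).\tag{25}$$
The inversion $I(X)=X/|X|^2$ satisfies
$$|I(X)-I(Y)|=\frac{|X-Y|}{|X|\,|Y|}.\tag{26}$$
With $\Lambda={\rm diag}(2,2,2,2,4)$, eq.(11) reads $X=(p,0)+g\Lambda\,D*I(X)$.

### B.1 Existence

For $\epsilon>0$, consider the map $X\mapsto(p,\epsilon D)+g\Lambda\,D*I(X)$ on $\mathcal C$. The set $\mathcal C$ is convex, and closed for the uniform distance.

The map preserves the symmetries and the sign of $B$. It also preserves $V_\mu\ge p_\mu$ for $p_\mu\ge0$. Indeed, if $\tilde k$ is $k$ with $k_\mu$ reversed,
$$\Big(D*\frac{V_\mu}{|X|^2}\Big)(p)=\int_{k_\mu>0}\big[D(p-k)-D(p-\tilde k)\big]\frac{V_\mu(k)}{|X(k)|^2}\ge0 .$$
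Since $|I(X)|\le1/|k|$, eq.(25) gives
$$|\partial^\alpha(D*I(X))|\le C_\alpha\,D*|k|^{-1},\tag{27}$$
and the right-hand side is bounded and vanishes at infinity. The map therefore sends $\mathcal C$ into itself, with relatively compact image by the Arzelà-Ascoli theorem. It is continuous by (26), because $D*k^{-2}$ is bounded. Schauder's theorem provides a fixed point. Its component $B$ is positive and obeys $|\nabla B|\le C_1B$, so that (12) holds with $\varphi=B/B(0)$.

Now take any sequence of fixed points $X_n$ satisfying (12), with $\epsilon_n\ge0$, $\epsilon_n\to0$ and $g_n\to g$. Normalize $\varphi_n(0)=1$. By (27) and the Lipschitz bound, there is a subsequence along which $X_n\to X$ uniformly and $\varphi_n\to\varphi>0$ locally uniformly. The limit $X$ solves (11), and it satisfies (12) by Fatou's lemma. A stable solution thus exists for every $g$.

### B.2 Proof of (b)

Let $X,Y$ be stable solutions for couplings $g,g'$, with functions $\varphi,\varphi'$, and let $\varrho=|X||Y|$. The Cauchy-Schwarz inequality and (12) give
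$$4\sqrt{gg'}\,D*\frac{\sqrt{\varphi\varphi'}}{\varrho}\le\Big(4g\,D*\frac{\varphi}{|X|^2}\Big)^{1/2}\Big(4g'\,D*\frac{\varphi'}{|Y|^2}\Big)^{1/2}\le\sqrt{\varphi\varphi'}.\tag{28}$$
In other words, $T\chi\le\chi$ for $\chi=\sqrt{\varphi\varphi'/\varrho}$. The kernel of $T$ is positive and symmetric. We apply Schur's test, that is, the inequality
$$2|f(p)f(k)|\le|f(p)|^2\frac{\chi(k)}{\chi(p)}+|f(k)|^2\frac{\chi(p)}{\chi(k)},$$
and obtain
$$|\langle f,Tf\rangle|\le\langle|f|,T|f|\rangle\le\int_p|f|^2\,\frac{T\chi}{\chi}\le\langle f,f\rangle.\tag{29}$$
Thus $\|T\|\le1$.

Suppose that $\langle f,Tf\rangle=\langle f,f\rangle$ with $f\ne0$. Then $T|f|=|f|$, so $|f|>0$ almost everywhere. By (29), both inequalities in (28) are then equalities almost everywhere. The first equality gives $\varphi/|X|^2=\lambda\varphi'/|Y|^2$ for a constant $\lambda$, and the second then gives $\varphi=\lambda(g/g')\varphi'$. Hence $|X|^2/|Y|^2=g/g'$. This ratio tends to 1 at large momentum, so $g=g'$.

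### B.3 Uniqueness and continuity

Let $X,Y$ be stable solutions for the same $g$, and set
$$f=(f_V,f_B)=\varrho^{1/2}\,[I(X)-I(Y)].$$
By (26), $|f|=\varrho^{-1/2}|X-Y|\le|X-Y|/|p|$, which is in $L^2$ by Appendix A. Subtracting the gap equations gives
$$\varrho^{-1/2}(X-Y)=\big(\tfrac12Tf_V,\;Tf_B\big).$$
Taking $L^2$ norms and using B.2,
$$\|f_V\|^2+\|f_B\|^2=\tfrac14\|Tf_V\|^2+\|Tf_B\|^2\le\tfrac14\|f_V\|^2+\|f_B\|^2.$$
Therefore $f_V=0$. The two solutions then have the same $V$, and $V/|X|^2=V/|Y|^2$. Since $V\ne0$ for $p\ne0$, and both scalar parts are non-negative, $X=Y$.

If $g_n\to g$, the argument of B.1 with $\epsilon_n=0$ shows that every subsequence of $X_{g_n}$ has a further subsequence converging uniformly to a stable solution. By uniqueness this solution is $X_g$, so $X_{g_n}\to X_g$. Derivatives can be placed on $D$, and they converge uniformly by (25) and (26). This proves (a).

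### B.4 Proof of (c)

Suppose that the stable solution has $B\equiv0$, and put $u=V/V^2$. We shall show that $g$ is bounded. Below, $C$ denotes constants independent of $g$ and $R$. Applying (b) with $g'=g$ gives
$$4g\,\langle w,D*w\rangle\le\int_pV^2|w|^2.\tag{30}$$

First take $w=|u|$ on a unit cube $Q$, and $w=0$ elsewhere. Since $D(p-k)$ is bounded below for $p,k\in Q$, we find
$$\int_Q|u|\le Cg^{-1/2}\tag{31}$$
for every unit cube.

Next take $w=u$ on $\Omega=[-R,R]^4$, with $R$ an integer, and $w=0$ elsewhere. Write $|\Omega|=\int_\Omega1$, always with the measure $d^4p/(2\pi)^4$. Using $2g\,D*u=V-p$ and $u\cdot V=1$ in (30), we obtain
$$|\Omega|\ge2|\Omega|-2\int_\Omega u\cdot p-4g\int_{p\in\Omega}\int_{k\notin\Omega}D(p-k)\,u(p)\cdot u(k).$$
By (31), the second term on the right is at most $CRg^{-1/2}|\Omega|$ in absolute value. In the last term, we split both domains into unit cubes. By (25), $D$ varies by a bounded factor on each pair of cubes, so (31) bounds this term by $C\int_{p\in\Omega}\int_{k\notin\Omega}D(p-k)$. Dividing by $|\Omega|$,
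$$1\le\frac{CR}{\sqrt g}+C\int_qD(q)\,\frac{|\Omega\setminus(\Omega+q)|}{|\Omega|}.$$
The last term is independent of $g$, and it tends to zero as $R\to\infty$ by dominated convergence. We fix $R$ so that it is less than $1/2$. Then $g\le(2CR)^2$. For any larger $g$, the stable solution has $B\not\equiv0$, and hence $b(g)>0$.
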